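\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheoremstyle{statement}{}{}{\itshape}{}{}{.}{.5em}{}
\newtheoremstyle{comment}{}{}{}{}{}{.}{.5em}{}
\theoremstyle{statement}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{comment}
\newtheorem{remark}[theorem]{REMARK}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\HH}{\mathbb H}

\begin{document}

{\large\noindent A SHORT COMPUTATION OF THE HOMOLOGY OF GENERALIZED KOSZUL
COMPLEXES IN PROJECTIVE DIMENSION ONE\par}

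\vspace{2\baselineskip}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ichim and Vetter determined the homology of the generalized Koszul complexes
of a map from a module of projective dimension one to a free module, in the
positions below the grade of the ideal of minors of the map. We give a short
proof of their theorem in its full generality. In the relevant range every term
of such a complex has at most one non-zero local cohomology module, and these
modules lie too far apart to interact. The homology can therefore be read off
from the terms. The same argument yields their restrictions on the grades in a
short complex of free modules.
\end{abstract}

\section{Introduction}

Let $\cF\overset{\chi}{\to}\cG\overset{\lambda}{\to}\cH$ be a complex of finite
free modules over a noetherian ring $R$, and let $I_\chi$, $I_\lambda$ be the
ideals of maximal minors. The map $\bar\lambda:M=\Coker\chi\to\cH$ gives rise to
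generalized Koszul complexes $\cC_{\bar\lambda}(t)$, $t\in\mathbb Z$. What is
their homology? If $M$ is free, it vanishes in the first $\grade I_\lambda$
positions. If $M$ is not free but $I_\chi$ has maximal grade, then symmetric
powers of $C=\Coker\chi^*$ appear in these positions, following a pattern that
depends on $t$. The exact description is the main result of Ichim and Vetter
([IV], Theorem 6.10). It is Theorem \ref{main} below.

Two special cases were known earlier. Migliore, Nagel and Peterson treated $t=0$
over graded Gorenstein algebras, for $I_\lambda$ of the expected grade ([MNP],
Proposition 5.1). They use local cohomology at the irrelevant maximal ideal, and
compute it by local duality. Bruns and Vetter removed the Gorenstein hypothesis
for $\cH=R$ by passing to a Koszul bicomplex ([BV2], Theorem 5), and [IV] extends
this second method. It constructs a dual family of complexes, joins the two
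families in a bicomplex, computes the homology of an auxiliary complex of kernels
by diagram chases, and transfers the result to $\cC_{\bar\lambda}(t)$ along a
comparison morphism ([IV], sections 3 and 4, Theorems 5.3, 5.4, 5.6,
Propositions 6.8, 6.9).

We need none of these steps. Our proof takes local cohomology with support in
$I_\lambda$. The complex $\cC_{\bar\lambda}(t)$ is exact outside $V(I_\lambda)$,
so its homology is its own local cohomology. Below $\grade I_\lambda$, an exterior
power $\W^aM$ has at most one non-zero local cohomology module, a symmetric power
of $C$. The degrees to which successive terms of the complex contribute differ by
at least two, so nothing cancels. This argument is the same for all $t$, and it
requires no duality theorem, no hypothesis on $R$ and no induction on the
dimension. The only property of local cohomology that we quote is its vanishing
below the grade. Even the acyclicity of the Eagon--Northcott complexes is proved
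along the way.

The proof of the main theorem ends in section \ref{pd1}. In section
\ref{lengthening} we show that the same tools give the bounds on
$\grade I_\lambda$ in Theorems 6.1 and 6.5 of [IV].

The idea of applying local cohomology to this problem belongs to [MNP], and our
Proposition \ref{local} is a counterpart of their computation for exterior powers
([MNP], section 3). It rests on the classical description of $\W^aM$ as a syzygy
of a symmetric power of $C$ (see [BV1], 2.C). Lemma \ref{cech} is a standard
degenerate case of the hypercohomology spectral sequence, akin to the acyclicity
lemma of Peskine and Szpiro [PS]. Our contribution is the observation that, with
supports in $I_\lambda$, these ingredients suffice for the whole theorem.

\section{Preliminaries}

Throughout, $R\ne0$ is a commutative noetherian ring, $^*$ denotes the $R$-dual,
and the unit ideal has grade $\infty$. Complexes are bounded, and their
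differentials raise the position by one.

Let $I=(x_1,\ldots,x_k)$ be an ideal, and let
$$
\check C:\quad 0\to R\to\bigoplus_i R_{x_i}\to\bigoplus_{i<j}R_{x_ix_j}\to\cdots
$$
be the \v Cech complex, with $R$ in position $0$. The local cohomology of a module
$N$ is $H_I^q(N)=H^q(\check C\otimes N)$, and
\begin{equation}\label{grade}
H_I^q(R)=0\quad\text{for } q<\grade I
\end{equation}
(see [BS], 5.1 and 6.2.7). For a complex $X$ we set
$\HH^i(X)=H^i(\check C\otimes X)$. As $\check C$ consists of flat modules, a short
exact sequence of complexes induces a long exact sequence for $\HH$.

We call $X$ {\it exact outside $V(I)$} if $X_P$ is exact for all primes
$P\not\supset I$. In this case
\begin{equation}\label{support}
\HH^i(X)\cong H^i(X)\quad\text{for all } i,
\end{equation}
because the kernel of the projection $\check C\otimes X\to X$ has a finite
filtration whose quotients are shifts of the exact complexes
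$\check C^q\otimes X$, $q\ge1$. In particular, $H^q_I(N)=0$ for $q\ne0$ if the
module $N$ is supported in $V(I)$.

We say that the term $X^j$ {\it contributes to degree $i$} if
$H_I^{i-j}(X^j)\neq0$. By (\ref{grade}), a free term $X^j$ contributes only to
degrees $\ge j+\grade I$.

\begin{lemma}\label{cech}
Let $X$ be exact outside $V(I)$, and let $i,j$ be integers.
\begin{enumerate}
\item[\rm(a)] If no term contributes to degree $i$, then $H^i(X)=0$.
\item[\rm(b)] Suppose that no term to the right of $X^j$ contributes to degree $i$
or $i+1$, and that no term to its left contributes to degree $i-1$. Then there is
an injection $H_I^{i-j}(X^j)\to H^i(X)$. It is an isomorphism if, in addition, no
term to the left of $X^j$ contributes to degree $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no term of a complex $Y$ contributes to degree $i$, then $\HH^i(Y)=0$, by the
long exact sequence and induction on the number of terms. Together with
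(\ref{support}) this proves (a).

For (b) let $X^{>j}$, $X^{\ge j}$, $X^{<j}$ consist of the terms of $X$ in the
indicated positions. Since $\HH^i(X^{>j})=\HH^{i+1}(X^{>j})=0$, we have
$\HH^i(X^{\ge j})\cong H_I^{i-j}(X^j)$. Now use (\ref{support}) and the exact
sequence
$$
0=\HH^{i-1}(X^{<j})\to\HH^i(X^{\ge j})\to\HH^i(X)\to\HH^i(X^{<j}).\qedhere
$$
\end{proof}

\section{Generalized Koszul Complexes}

We recall the complexes of [IV], section 3. Let $\psi:G\to F$ be a map from a
finitely generated module to a free module with basis $f_1,\ldots,f_m$, and let
$\psi_1,\ldots,\psi_m\in G^*$ be its coordinates. Write $S_b(F)$ for the symmetric
powers and $D_b(F^*)=S_b(F)^*$ for the divided powers; powers with negative
exponent are zero. The element $f_k$ acts on the $S_b(F)$ by multiplication, and
on the $D_b(F^*)$ by its transpose.

Let $\iota_k$ be contraction with $\psi_k$, that is, the antiderivation of $\W G$
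extending $\psi_k$. The $\iota_k$ anticommute and have square zero. So, for every
$t\in\mathbb Z$, the maps $\partial=\sum_k\iota_k\otimes f_k$ and
$\nu=\iota_m\cdots\iota_1$ define a complex
\begin{align*}
\cC_\psi(t):\quad\cdots\overset{\partial}{\to}\W^{t+m+1}G\otimes D_1(F^*)
&\overset{\partial}{\to}\W^{t+m}G\overset{\nu}{\to}\W^tG\\
&\overset{\partial}{\to}\W^{t-1}G\otimes S_1(F)\overset{\partial}{\to}\cdots
\overset{\partial}{\to}S_t(F)\to0.
\end{align*}

Let $I_\psi$ be the image of $\nu:\W^mG\to R$. This is the ideal of $m$-minors of
a matrix whose columns generate $\psi(G)$. Hence $\psi_P$ is surjective if and
only if $P\not\supset I_\psi$. Following [IV] we adopt the convention
$$
S_0(\Coker\psi)=R/I_\psi.
$$
Then for every $t\ge0$ the homology at the right end of $\cC_\psi(t)$ is
$S_t(\Coker\psi)$. This module is annihilated by $I_\psi$, and it is zero only if
$I_\psi=R$.

\begin{lemma}\label{split}
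The complex $\cC_\psi(t)$ is exact outside $V(I_\psi)$.
\end{lemma}

\begin{proof}
After localizing we may assume that $G=F\oplus G'$ and that $\psi$ is the
projection. The $\iota_k$ act only on the first factor of $\W G=\W F\otimes\W G'$.
So $\cC_\psi(t)$ is the direct sum of the complexes
$\cC_{\id}(t-a)\otimes\W^aG'$, where $\id$ is the identity of $F$, and it suffices
to see that every $\cC_{\id}(u)$ is split exact.

For $u=0$ this complex is the isomorphism $\W^mF\to R$. For $u>0$ it is the degree
$u$ part of the Koszul complex of the variables $f_1,\ldots,f_m$ of $S(F)$, hence
an exact bounded complex of free modules. For $u<0$ it is the dual of
$\cC_{\id}(-u)$ up to signs, by the pairings
$\W^cF\otimes\W^{m-c}F\to\W^mF\cong R$.
\end{proof}

\section{Grade Sensitivity}

From now on {\it $\cF\overset{\chi}{\to}\cG\overset{\lambda}{\to}\cH$ is a complex
of free modules of ranks $m$, $n$, $l$, where $m\le n$ and $1\le l\le n$.} (The
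case $\cH=0$ is tacitly excluded in [IV] as well.) We set
\begin{gather*}
r=n-m,\quad \rho=r-l,\quad g=\grade I_\chi,\quad h=\grade I_\lambda,\\
F=\cF^*,\quad G=\cG^*,\quad \psi=\chi^*,\quad M=\Coker\chi,\quad C=\Coker\psi,
\end{gather*}
where $I_\chi$ stands for $I_\psi$. If $P\not\supset I_\chi$, then $\chi_P$ is
split injective and $M_P$ is free of rank $r$.

The first two propositions are known (see [E], Theorem A2.10, and [IV],
Proposition 5.1). We include the short proofs. For $0\le p\le r$ the complex
$\cC_\psi(p)$ has $r+2$ terms, from $\W^nG\otimes D_{r-p}(F^*)$ to $S_p(F)$, and we
place them in positions $0,\ldots,r+1$.

\begin{proposition}\label{EN}
Let $0\le p\le r$. Then $H^i(\cC_\psi(p))=0$ for $i<g$, and
$H^{r+1}(\cC_\psi(p))=S_p(C)$. In particular, $g\le r+1$ unless $I_\chi=R$.
\end{proposition}

\begin{proof}
The terms are free, so for $I=I_\chi$ they contribute only to degrees $\ge g$.
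Apply Lemmas \ref{split} and \ref{cech},(a).
\end{proof}

\begin{proposition}\label{radical}
{\rm(a)} If $g,h\ge1$, then $\rho\ge0$.

\noindent{\rm(b)} If $g>\max(0,\rho+1)$, then $I_\lambda\subset\Rad I_\chi$, and
so $h\le g$.
\end{proposition}

\begin{proof}
(a) An associated prime $P$ of $R$ contains neither $I_\chi$ nor $I_\lambda$. So
$M_P$ is free of rank $r$ and maps onto $\cH_P$.

(b) Suppose that a prime $P$ contains $I_\chi$ but not $I_\lambda$. Then $\chi_P$
maps into $\Ker\lambda_P$, a free direct summand of rank $n-l=m+\rho$. Thus
$I_\chi R_P$ is the ideal of $m$-minors of an $(m+\rho)\times m$ matrix. It is zero
if $\rho<0$, and otherwise its grade is at most $\rho+1$ by Proposition \ref{EN}.
This contradicts $\grade I_\chi R_P\ge g$.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{local}
Let $I\subset\Rad I_\chi$ be an ideal, $0\le a\le r$, and $0\le q<\grade I$. Then
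$$
H_I^q(\W^aM)\cong H^{q+a}(\cC_\psi(r-a)).
$$
Hence this module is $S_{r-a}(C)$ if $q+a=r+1$, and it is zero if $q+a>r+1$ or
$q+a<g$.
\end{proposition}

\begin{proof}
Set $p=r-a$. Contraction of a generator of $\W^nG$ identifies $\W^b\cG$ with
$\W^{n-b}G$ for all $b$. It turns $\iota_k$ into exterior multiplication by
$\psi_k\in\cG$, and the $\psi_k$ generate $\chi(\cF)$. Therefore the differential
$$
\W^{n-a+1}G\otimes D_1(F^*)\to\W^{n-a}G
$$
of $\cC_\psi(p)$, which ends in position $a$, has cokernel $\W^aM$. Passing to this
cokernel we get a complex
$$
Y:\quad 0\to\W^aM\to\W^pG\to\W^{p-1}G\otimes S_1(F)\to\cdots\to S_p(F)\to0
$$
with $Y^0=\W^aM$ and $H^s(Y)=H^{s+a}(\cC_\psi(p))$ for all $s\ge0$. It is exact
outside $V(I)$ by Lemma \ref{split}, since $V(I_\chi)\subset V(I)$. The terms to
the right of $Y^0$ are free, so they contribute only to degrees
$\ge1+\grade I>q+1$. Lemma \ref{cech},(b) gives $H_I^q(Y^0)\cong H^q(Y)$. The last
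assertion follows from Proposition \ref{EN}.
\end{proof}

\section{Koszul complexes in projective dimension one}\label{pd1}

Let $\bar\lambda:M\to\cH$ be induced by $\lambda$, so that
$I_{\bar\lambda}=I_\lambda$. We set $K=\cC_{\bar\lambda}(t)$ and give position $0$
to the leftmost term whose exterior degree is at most $r$. This is the graduation
of [IV], Theorem 6.10. For $j\ge0$ we can write
$$
K^j=\W^{r-p_j}M\otimes L_j,\qquad 0\le p_0<p_1<p_2<\cdots,
$$
where the integers $p_j$ and the free modules $L_j$ are as follows:
\begin{equation}\label{table}
\begin{array}{l|c|c}
 & p_j & L_j\\ \hline
t\le\rho,\ \ j\le\rho-t & j & D_{\rho-t-j}(\cH^*)\\
t\le\rho,\ \ j>\rho-t & j+l-1 & S_{j-\rho+t-1}(\cH)\\
\rho<t<r & j+r-t & S_j(\cH)\\
r\le t & j & S_{j+t-r}(\cH)
\end{array}
\end{equation}
We write $\tilde H^i=H^i(K)$, and recall that $S_0(C)=R/I_\chi$.

\begin{theorem}\label{main}
Suppose that $g\ge r+1$, and let $0\le i<h$. Then
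\begin{equation}\label{uniform}
\tilde H^i\cong\begin{cases}
L_j\otimes S_{p_j}(C)&\text{if $i=j+p_j+1$ for some $j\ge0$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Explicitly, $\tilde H^i$ is zero except for the following values:
\begin{enumerate}
\item[\rm(a)] if $t\le\frac\rho2$,
$$
\tilde H^i\cong D_{\rho-t-\frac{i-1}2}(\cH^*)\otimes S_{\frac{i-1}2}(C)
\quad\text{for $i$ odd};
$$
\item[\rm(b)] if $\frac\rho2<t\le\rho$,
$$
\tilde H^i\cong\begin{cases}
D_{\rho-t-\frac{i-1}2}(\cH^*)\otimes S_{\frac{i-1}2}(C)
&\text{for $i<2(\rho-t+1)$, $i$ odd},\\
S_{\frac{i-l}2-\rho+t-1}(\cH)\otimes S_{\frac{i+l}2-1}(C)
&\text{for $i\ge2(\rho-t+1)+l$, $i-l$ even};
\end{cases}
$$
\item[\rm(c)] if $\rho<t<r$,
$$
\tilde H^i\cong S_{\frac{i-r+t-1}2}(\cH)\otimes S_{\frac{i+r-t-1}2}(C)
\quad\text{for $i\ge r-t+1$, $i+r-t$ odd};
$$
\item[\rm(d)] if $r\le t$,
$$
\tilde H^i\cong S_{\frac{i-1}2+t-r}(\cH)\otimes S_{\frac{i-1}2}(C)
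\quad\text{for $i$ odd}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Set $I=I_\lambda$. Since $h>i\ge0$ and $l\ge1$, Proposition \ref{radical} gives
$\rho\ge0$ and $I\subset\Rad I_\chi$. By Proposition \ref{EN},
\begin{equation}\label{either}
h\le r+1,\quad\text{or else all the $S_p(C)$ are zero.}
\end{equation}

The complex $K$ is exact outside $V(I)$ by Lemma \ref{split}. Its terms in negative
positions have exterior degree $>r$, so they are supported in
$V(I_\chi)\subset V(I)$ and contribute only to negative degrees. For $j\ge0$ and
$q<h$, Proposition \ref{local} and the hypothesis $g\ge r+1$ give
$$
H_I^q(K^j)\cong\begin{cases}L_j\otimes S_{p_j}(C)&\text{if } q=p_j+1,\\
0&\text{otherwise}.\end{cases}
$$
(If $p_j>r$, both sides are zero, by (\ref{either}).) So among the degrees below
$h+j$, the term $K^j$ can contribute only to $d_j=j+p_j+1$. The $d_j$ are positive,
and $d_{j+1}\ge d_j+2$.

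If $i$ is none of the $d_j$, then $\tilde H^i=0$ by Lemma \ref{cech},(a). Let
$i=d_j$. Then no term other than $K^j$ contributes to degree $i-1$ or $i$. A term
$K^k$ with $k>j$ does not contribute to degree $i+1$ either, because $i+1<h+k$ and
$i+1<d_k$. Lemma \ref{cech},(b) yields $\tilde H^i\cong H_I^{p_j+1}(K^j)$, which
proves (\ref{uniform}).

Substituting (\ref{table}) into (\ref{uniform}) gives (a)--(d). In case (a) the
second row of (\ref{table}) has $d_j\ge2(\rho-t+1)+l\ge r+2$, so it can be
disregarded by (\ref{either}).
\end{proof}

\begin{remark}
The differential of $K$ entered the proof only through its exactness outside
$V(I)$. So (\ref{uniform}) holds for $0\le i<\grade I$ for every complex with the
same terms that is exact outside $V(I)$, where $I$ is any ideal in $\Rad I_\chi$.
This explains why the homology in this range does not depend on $\lambda$, as
Bruns and Vetter noticed for $l=1$ ([BV2], Remark 6).
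\end{remark}

\section{Grades in a short complex of free modules}\label{lengthening}

Proposition \ref{local} does not require $g$ to be maximal. We use this to recover
the restrictions on $g$ and $h$ in [IV], Theorems 6.1 and 6.5. As in [IV], the point
is to look at a symmetric power of $C$ of degree about $\rho/2$. In this section
{\it $m\ge1$ and $B=\Coker\lambda$}, so that $S_0(B)=R/I_\lambda$.

\begin{theorem}\label{bound}
Suppose that $g>|\rho|+1$.
\begin{enumerate}
\item[\rm(a)] We have $I_\lambda\subset\Rad I_\chi$. Moreover, $h>|\rho|+1$ if and
only if $\Rad I_\lambda=\Rad I_\chi$.
\item[\rm(b)] If $h>|\rho|+1$ and $I_\chi\ne R$, then $\rho$ is even and
non-negative, $g=h=\rho+2$, and $S_{\rho/2}(C)\cong S_{\rho/2}(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Proposition \ref{radical},(b) to the given complex and to its dual, which
has the same $\rho$.

(b) By (a) and Proposition \ref{radical},(a) we have $\rho\ge0$ and
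$g=h\ge\rho+2$. Let $0\le p\le\rho+1$ and $2p<g$; then also $p+1<g$. Set
$I=I_\lambda$ and $K=\cC_{\bar\lambda}(\rho-p)$. By (\ref{table}), the exterior
degree $a$ of $K^j$ is $r-j$ for $0\le j\le p$, and $\rho+1-j$ for $j>p$. In
particular, $K^p=\W^{r-p}M$, and $K^j=0$ for $j>\rho+1$. As before, the terms in
negative positions contribute only to negative degrees. Proposition \ref{local},
with $q=i-j$, shows the following.
\begin{enumerate}
\item[(i)] For $0\le j<p$, the term $K^j$ contributes to no degree $i$ with
$2p\le i<g$, since there $q<g$ and $q+a\ge r+2$.
\item[(ii)] For $p<j\le\rho+1$, the term $K^j$ contributes to no degree
$i\le2p+2$, since there $q\le q+a\le\rho+1<g$.
\item[(iii)] $H_I^{p+1}(K^p)\cong S_p(C)$.
\end{enumerate}
So Lemma \ref{cech},(b) provides an injection $S_p(C)\to H^{2p+1}(K)$, which is an
isomorphism if $2p+1<g$.

Take $p=\lfloor\rho/2\rfloor+1$. Then $K^{2p+1}=0$ while $S_p(C)\ne0$, so the
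condition $2p<g$ must fail. Hence $\rho+2\le g\le2\lfloor\rho/2\rfloor+2$, which
means that $\rho$ is even and $g=\rho+2$. Now take $p=\rho/2$. We obtain
$S_p(C)\cong H^{\rho+1}(\cC_{\bar\lambda}(p))=S_p(B)$.
\end{proof}

As in [IV], a map of free modules is called {\it minimal} if the entries of its
matrix lie in a proper ideal.

\begin{corollary}\label{minimal}
Suppose that $g,h>|\rho|+1$ and $I_\chi\ne R$.
\begin{enumerate}
\item[\rm(a)] If $\rho=0$, then $I_\chi=I_\lambda$, and the sequences
$0\to\cF\to\cG\to\cH$ and $0\to\cH^*\to\cG^*\to\cF^*$ are exact.
\item[\rm(b)] Let $\rho\ge2$. If $\chi$ is minimal, then $m\le l$. If $\lambda$ is
minimal, then $l\le m$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The theorem gives $R/I_\chi\cong R/I_\lambda$ and $g=2$. The complex
$0\to\cF\to\cG\to\cH\to0$ and its dual are exact outside $V(I_\chi)$, so Lemma
\ref{cech},(a) applies in positions $0$ and $1$.

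(b) Let $P$ be a maximal ideal containing the entries of $\chi$. Then
$\dim C/PC=m$ and $\dim B/PB\le l$. These vector spaces have isomorphic symmetric
powers in degree $\rho/2\ge1$, so $m\le l$. The second claim is symmetric.
\end{proof}

\begin{corollary}
Suppose that $g=r+1$. Then $I_\lambda\subset I_\chi$, with equality if and only if
$h>|\rho|+1$. In the case of equality, $l=1$ and $r$ is odd; if moreover $\chi$ is
minimal, then $r=1$ or $m=1$.
\end{corollary}

\begin{proof}
For the inclusion we argue as in [BV2], Proposition 1. If $r=0$, then $\psi$ is
injective. If $r\ge1$, then $\Ker\psi=\nu(\W^{m+1}G)$ by Proposition \ref{EN} with
$p=1$. In both cases $\lambda^*(\cH^*)\subset\Ker\psi\subset I_\chi G$, so
$I_\lambda\subset I_\chi$.

Either of the two conditions implies $h\ge1$, hence $\rho\ge0$ and $g>|\rho|+1$.
So $I_\lambda=I_\chi$ implies $h>|\rho|+1$. Conversely, let $h>|\rho|+1$. By Theorem
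\ref{bound}, $\rho$ is even and $r+1=\rho+2$. Thus $l=1$ and $r$ is odd. Now
$S_{\rho/2}(C)\cong S_{\rho/2}(B)=R/I_\lambda$ is annihilated by $I_\chi$, whence
$I_\chi\subset I_\lambda$. The last claim follows from Corollary \ref{minimal},(b).
\end{proof}

\begin{remark}
In both remaining cases a linear form $\lambda$ with $\lambda\chi=0$ and
$I_\lambda=I_\chi$ exists. For $r=1$ take the signed maximal minors of $\chi$. For
$m=1$, $r$ odd and $\chi(1)=(y_1,\ldots,y_n)$ take
$\lambda=(y_2,-y_1,\ldots,y_n,-y_{n-1})$.
\end{remark}

\end{document}
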